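\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\PG}{PG}

\title{Moments and Cameron--Liebler sets in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cameron--Liebler line class with parameter $x$ is a set of lines of $\PG(3,q)$ that has exactly $x$ lines in common with every spread. In all known infinite families of nontrivial examples, $x$ has order $q^2$, whereas the known lower bound has order $q^{4/3}$. We close this gap up to a constant factor, showing that every nontrivial class satisfies $x>(3-2\sqrt2)(q+1)^2$. The bound comes from a more general result on Cameron--Liebler sets of $k$-spaces in an $n$-space over $\FF_q$: for all $q$ and $2\le k\le n-2$, every nontrivial such set has density between $3-2\sqrt2$ and $2\sqrt2-2$.
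\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cameron--Liebler line class} with \emph{parameter} $x$ is a set $Y$ of lines of $\PG(3,q)$ such that every partition of the points into lines, called a \emph{spread}, contains exactly $x$ members of $Y$. Such a set has $x(q^2+q+1)$ lines, and its complement is a class with parameter $q^2+1-x$. These objects arose in the study of collineation groups with equally many orbits on points and on lines~\cite{CL82}. The \emph{trivial} classes are the empty set, the set of lines through a point, the set of lines in a plane, the disjoint union of two such sets, and the complements of all these.

Cameron and Liebler conjectured that every class is trivial. This was disproved by Drudge~\cite{Dru99}, and infinite families are now known with parameters $(q^2+1)/2$~\cite{BD99}, $(q^2-1)/2$~\cite{DDMR16},~\cite{FMX15}, and $(q+1)^2/3$~\cite{FMRXZ21}. How small the parameter of a nontrivial class can be has been studied since the 1990s (see~\cite{Pen91},~\cite{BD98},~\cite{DHS08},~\cite{Met10}, for example). The best bound known to us is due to Metsch~\cite{Met14}, who excluded the range
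\[
2<x<q\sqrt[3]{q/2}-\tfrac23q.
\]
In addition, a congruence of Gavrilyuk and Metsch~\cite{GMe14} excludes about half or more of all parameters. This left open whether the smallest nontrivial parameter has order $q^{4/3}$, order $q^2$, or some order in between.

The following result answers this question.

\begin{theorem}\label{thm:lines}
Suppose that $\PG(3,q)$ contains a nontrivial Cameron--Liebler line class with parameter $x$. Then
\[
\min\{x,\,q^2+1-x\}>(3-2\sqrt2)(q+1)^2.
\]
\end{theorem}

We have $3-2\sqrt2=0.1715\ldots$, and the examples in~\cite{FMRXZ21} show that this constant cannot be replaced by $1/3$, even for large $q$.

We obtain a similar result in all dimensions. Let $X$ be the set of $k$-dimensional subspaces ($k$-spaces for short) of an $n$-space over $\FF_q$, where $2\le k\le n-2$. A \emph{star} consists of all members of $X$ through a fixed $1$-space, and a \emph{dual star} consists of all members of $X$ in a fixed hyperplane. A subset of $X$ is a \emph{Cameron--Liebler set} if its characteristic function is a real linear combination of characteristic functions of stars. These characteristic functions are also called \emph{Boolean degree one functions}~\cite{FI19}. For $(n,k)=(4,2)$, the definition agrees with the one above~\cite{CL82},~\cite{Pen91}. A Cameron--Liebler set is \emph{trivial} if it or its complement is empty, a star, a dual star, or the disjoint union of a star and a dual star.

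\begin{theorem}\label{thm:general}
Let $2\le k\le n-2$ and let $Y$ be a nontrivial Cameron--Liebler set of $k$-spaces in an $n$-space over $\FF_q$. Then
\[
3-2\sqrt2<\frac{|Y|}{|X|}<2\sqrt2-2.
\]
\end{theorem}

Lower bounds on the size of nontrivial Cameron--Liebler sets were obtained in~\cite{RSV18},~\cite{Met17},~\cite{BDD19},~\cite{DMS22}, and~\cite{DMS24}. When expressed as bounds on $|Y|/|X|$, they all tend to zero as $q$ grows. It is conjectured that every Cameron--Liebler set is trivial for $n\ge5$ (see~\cite{Dru98} and~\cite{FI19}). This is known for $q\le5$~\cite{FI19} and when $|n-2k|$ is sufficiently large in terms of $q$~\cite{Ihr24}. Theorem~\ref{thm:general} does not settle this conjecture, but it proves it for all sets outside a fixed interval of densities, uniformly in $q$, $n$, and $k$.

Our approach has some resemblance to the linear programming argument by which Schmidt and Wei\ss~\cite{SW23} ruled out almost all Steiner systems in polar spaces. They express $q$-binomial moments of the inner distribution of a set through its dual distribution and combine these identities so that all unknown terms have the same sign. The putative object then violates the resulting inequality. Cameron--Liebler sets are also characterized by vanishing entries of the dual distribution, but their inner distribution gives no obstruction. For a line class it equals
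\[
\big(1,\;(q+1)(x+q-1),\;q^2(x-1)\big),
\]
which is nonnegative for every $x\ge1$. We therefore compute moments inside every star and every dual star. Combining them gives, for each $k$-space, a sum of squares with a prescribed value (Proposition~\ref{prop:squares}).

For $(n,k)=(4,2)$, this identity is a reformulation of the quadratic equation for \emph{patterns} found by Gavrilyuk and Mogilnykh~\cite{GMo14}, and counts of this kind around a single line also underlie~\cite{Met14} and~\cite{GMe14}. The gain comes from summing the identity over all of $Y$. This shows that $Y$ occupies more than half of some star or dual star, however small $Y$ is. On the other hand, if $Y$ is small, then the members of $X$ outside $Y$ force this star or dual star to be contained in $Y$. Both statements are made precise in Theorem~\ref{thm:heights}.

In Section~\ref{sec:scheme} we collect background on the association scheme of $k$-spaces and attach weights to a Cameron--Liebler set. In Section~\ref{sec:moments} we compute the moments of these weights and derive our inequalities. In Section~\ref{sec:nonexistence} we show that the inequalities have no solution for small sets, which gives Theorems~\ref{thm:lines} and~\ref{thm:general}.

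\section{The association schemes of projective spaces}\label{sec:scheme}

We first place Cameron--Liebler sets in the framework of association schemes, for which we refer to~\cite{Del73} and~\cite{BCN89}. We then introduce the quantities used in the proofs.

Throughout, $V$ is an $n$-space over $\FF_q$ and $X$ is the set of its $k$-spaces, where $2\le k\le n-2$. We put
\[
m=n-k\quad\text{and}\quad [j]=\frac{q^j-1}{q-1}.
\]
The letters $P$, $K$, and $H$ always denote a point (a $1$-space), a $k$-space, and a hyperplane of $V$, respectively.

The relations
\[
R_i=\{(K,K')\in X\times X:\dim(K\cap K')=k-i\}\quad\text{for $i=0,1,\dots,\min\{k,m\}$}
\]
define an association scheme on $X$. Let $E_0,E_1,\dots$ be its minimal idempotents in the standard ordering. The \emph{inner distribution} $(A_i)$ and the \emph{dual distribution} $(A'_j)$ of a nonempty subset $Y$ of $X$ with characteristic vector $f$ are given by
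\[
A_i=\frac{|(Y\times Y)\cap R_i|}{|Y|}\quad\text{and}\quad A'_j=\frac{|X|}{|Y|}\,f^TE_jf.
\]
The characteristic vectors of the stars span the image of $E_0+E_1$~\cite{Del76}. Hence $Y$ is a Cameron--Liebler set if and only if $A'_j=0$ for all $j\ge2$. A partition of the points into $k$-spaces satisfies the complementary condition $A'_1=0$. In the proofs we only use the description by stars.

We write $X(P)$ for the star of $P$ and $X(H)$ for the dual star of $H$. For $P\subseteq H$, we write $X(P,H)$ for their intersection. Given a subset $Y$ of $X$, let
\[
\alpha,\quad\alpha(P),\quad\alpha(H),\quad\alpha(P,H)
\]
be the proportion of members of $Y$ in $X$, $X(P)$, $X(H)$, and $X(P,H)$, respectively.

All our averages rest on two elementary facts. First, let $U\subseteq W$ be subspaces with $\dim U\le k<\dim W$. Among the $k$-spaces between $U$ and $W$, the proportion that contain a given point of $W$ outside $U$ equals
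\begin{equation}\label{eq:proportion}
\frac{[k-\dim U]}{[\dim W-\dim U]}.
\end{equation}
Second, a $k$-space $K$ lies in $[m]$ hyperplanes, and a point outside $K$ lies in $[m-1]$ of them. Since $[m]-[m-1]=q^{m-1}$, every real function $u$ on the points satisfies
\begin{equation}\label{eq:radon}
\sum_{H\supseteq K}\;\sum_{P\subseteq H}u(P)=q^{m-1}\sum_{P\subseteq K}u(P)+[m-1]\sum_Pu(P).
\end{equation}

Passing to annihilators in the dual space of $V$ interchanges $k$ and $m$, points and hyperplanes, and stars and dual stars. We refer to this as \emph{duality}. We shall need the constants
\begin{align*}
\kappa&=1-\frac{[k-1]}{[n-2]},&\eta&=\frac{[m-1][n-1]}{[m][n-2]},\\[1ex]
\kappa^*&=1-\frac{[m-1]}{[n-2]},&\eta^*&=\frac{[k-1][n-1]}{[k][n-2]},
\end{align*}
whose starred and unstarred versions are interchanged by duality, and the self-dual constant
\[
\lambda=\frac{[k-1][m-1][n]}{[k][m][n-2]}.
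\]
The following lemma is verified in the appendix.

\begin{lemma}\label{lem:constants}
Each of $\kappa,\kappa^*,\eta,\eta^*,\lambda$ lies strictly between $0$ and $1$. Moreover we have
\[
\kappa^*=q^{m-1}(1-\kappa)=[m](1-\eta).
\]
\end{lemma}

Now let $Y$ be a Cameron--Liebler set with characteristic function $f$. We define its \emph{parameter} $x$ and its \emph{reduced density} $a$ by
\[
x=\frac{[n]}{[k]}\,\alpha\quad\text{and}\quad a=\lambda\alpha.
\]
For $(n,k)=(4,2)$, the number $x$ is the parameter from the introduction. The reduced density is unchanged by duality, and the definitions give
\begin{equation}\label{eq:xa}
(1-\kappa)[m-1]\,x=[m]\,a.
\end{equation}
The next lemma is standard, but we need the explicit formula.

\begin{lemma}\label{lem:weights}
There are unique real functions $w$ on the points and $w^*$ on the hyperplanes such that
\begin{equation}\label{eq:weights}
f(K)=\sum_{P\subseteq K}w(P)=\sum_{H\supseteq K}w^*(H)\quad\text{for all $K\in X$}.
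\end{equation}
They satisfy $\sum_Pw(P)=x$ and
\begin{equation}\label{eq:wstar}
q^{m-1}w^*(H)=\sum_{P\subseteq H}w(P)-\frac{[m-1]}{[m]}\,x.
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ exists by the definition of a Cameron--Liebler set. Averaging $f$ over $X$ and using~\eqref{eq:proportion} gives $\sum_Pw(P)=x$. Averaging over $X(P)$ gives
\[
\alpha(P)=w(P)+\frac{[k-1]}{[n-1]}\,(x-w(P)),
\]
so that $w$ is unique. If we define $w^*$ by~\eqref{eq:wstar}, then~\eqref{eq:radon} shows that~\eqref{eq:weights} holds. In particular the image of $Y$ under duality is again a Cameron--Liebler set, and the uniqueness of $w^*$ follows by applying the first part of the proof to this image.
\end{proof}

Thus every statement about $w$ has a dual statement about $w^*$. We define the \emph{height} of a point and of a hyperplane by
\[
h(P)=a+\kappa\,w(P)\quad\text{and}\quad h(H)=a+\kappa^*w^*(H).
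\]
We close this section by showing that heights are rescaled densities.

\begin{lemma}\label{lem:first}
For all points $P$ and hyperplanes $H$, we have
\begin{equation}\label{eq:heights}
h(P)=\eta\,\alpha(P)\quad\text{and}\quad h(H)=\eta^*\alpha(H)=(1-\kappa)\sum_{P'\subseteq H}w(P').
\end{equation}
If $P\subseteq H$, then
\begin{equation}\label{eq:flag}
\alpha(P,H)=h(P)+h(H)-a.
\end{equation}
\end{lemma}

\begin{proof}
Write $W=\sum_{P'\subseteq H}w(P')$. Multiply~\eqref{eq:wstar} by $1-\kappa$ and use Lemma~\ref{lem:constants} and~\eqref{eq:xa} to obtain $\kappa^*w^*(H)=(1-\kappa)W-a$. Hence $h(H)=(1-\kappa)W$. By~\eqref{eq:proportion} we have $\alpha(H)=W[k]/[n-1]$, which gives $h(H)=\eta^*\alpha(H)$. The formula for $h(P)$ is the dual one. Finally, averaging $f$ over $X(P,H)$ gives
\[
\alpha(P,H)=w(P)+\frac{[k-1]}{[n-2]}\,(W-w(P))=\kappa\,w(P)+h(H),
\]
which is~\eqref{eq:flag}.
\end{proof}

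\section{Moments of Cameron--Liebler sets}\label{sec:moments}

We keep the notation of Section~\ref{sec:scheme}. The goal of this section is to bound the largest height from both sides.

\begin{theorem}\label{thm:heights}
Let $Y$ be a nonempty Cameron--Liebler set with reduced density $a$, and let $M$ be the largest height of a point or a hyperplane. Then
\begin{equation}\label{eq:lower}
M>\tfrac12.
\end{equation}
If $Y$ contains neither a star nor a dual star, then we also have
\begin{equation}\label{eq:upper}
M<a+\sqrt a
\end{equation}
and
\begin{equation}\label{eq:quadratic}
M^2-(1-a)M+a(1-a)\ge0.
\end{equation}
\end{theorem}

To prove Theorem~\ref{thm:heights}, we first compute the second moments of the weights. Since
\[
\sum_P|Y\cap X(P)|^2=|Y|\sum_iA_i\,[k-i],
\]
the first identity below amounts to evaluating the first $q$-binomial moment of the inner distribution of $Y$. The second one does the same for $Y\cap X(H)$.

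\begin{lemma}\label{lem:second}
We have
\begin{equation}\label{eq:global}
\kappa\sum_Pw(P)^2=x(\eta-a)
\end{equation}
and, for every hyperplane $H$,
\begin{equation}\label{eq:local}
(1-\kappa)\,\kappa\sum_{P\subseteq H}w(P)^2=h(H)(1-h(H)).
\end{equation}
\end{lemma}

\begin{proof}
Since $f^2=f$, we have $f(K)=f(K)\sum_{P\subseteq K}w(P)$ for all $K\in X$. Averaging this over $X$ gives
\[
\alpha=\frac{[k]}{[n]}\sum_Pw(P)\,\alpha(P).
\]
By~\eqref{eq:heights} we therefore have
\[
\eta x=\sum_Pw(P)h(P)=ax+\kappa\sum_Pw(P)^2,
\]
which is~\eqref{eq:global}. Averaging instead over $X(H)$ and cancelling the factor $[k]/[n-1]$ gives
\[
\sum_{P\subseteq H}w(P)=\sum_{P\subseteq H}w(P)\,\alpha(P,H)=\kappa\sum_{P\subseteq H}w(P)^2+h(H)\sum_{P\subseteq H}w(P),
\]
where we used~\eqref{eq:flag}. Multiply by $1-\kappa$ and apply~\eqref{eq:heights} to obtain~\eqref{eq:local}.
\end{proof}

Next we combine these identities so that only squares remain. For $K\in X$, write
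\[
S(K)=\kappa\sum_{P\subseteq K}w(P)^2\quad\text{and}\quad S^*(K)=\kappa^*\sum_{H\supseteq K}w^*(H)^2.
\]

\begin{proposition}\label{prop:squares}
For every $K\in X$, we have
\[
S(K)+S^*(K)=\begin{cases}1-a&\text{for $K\in Y$}\\ a&\text{for $K\notin Y$}.\end{cases}
\]
\end{proposition}

\begin{proof}
We sum~\eqref{eq:local} over the $[m]$ hyperplanes through $K$. By~\eqref{eq:radon} and~\eqref{eq:global}, the left-hand sides add up to
\[
(1-\kappa)\big(q^{m-1}S(K)+[m-1]\,x(\eta-a)\big).
\]
By Lemma~\ref{lem:constants} and~\eqref{eq:xa}, this equals
\[
\kappa^*S(K)+[m]\,a(\eta-a).
\]
Since $h(H)=a+\kappa^*w^*(H)$, we find from~\eqref{eq:weights} that the right-hand sides add up to
\[
[m]\,a(1-a)+\kappa^*(1-2a)f(K)-\kappa^*S^*(K).
\]
Comparing the two expressions gives
\[
\kappa^*\big(S(K)+S^*(K)\big)=[m](1-\eta)\,a+\kappa^*(1-2a)f(K).
\]
Since $[m](1-\eta)=\kappa^*$, we conclude that $S(K)+S^*(K)=a+(1-2a)f(K)$, as required.
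\end{proof}

We are now ready to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:heights}]
Since $Y$ is nonempty, we have $0<a<1$. From~\eqref{eq:heights} and Lemma~\ref{lem:constants} we also have $0<M<1$.

We begin with~\eqref{eq:lower}. Averaging $fS$ over $X$ and using $\alpha(P)\le M/\eta$ and~\eqref{eq:global} gives
\[
\frac1{|X|}\sum_{K\in Y}S(K)=\frac{[k]}{[n]}\sum_P\kappa\,w(P)^2\alpha(P)\le M\alpha\Big(1-\frac a\eta\Big)<M\alpha(1-a).
\]
By duality the same upper bound $M\alpha(1-a)$ holds with $S^*$ in place of $S$. Adding the two inequalities and applying Proposition~\ref{prop:squares}, we obtain
\[
\alpha(1-a)=\frac1{|X|}\sum_{K\in Y}\big(S(K)+S^*(K)\big)<2M\alpha(1-a),
\]
which proves~\eqref{eq:lower}.

Now suppose that $Y$ contains neither a star nor a dual star. This assumption and the numbers $a$ and $M$ are unchanged by duality, so we may assume that $M=h(H)$ for a hyperplane $H$. Let $K$ be a member of $X(H)$ that is not in $Y$. By assumption there is at least one. If $M\ne a$, then
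\[
S^*(K)\ge\kappa^*w^*(H)^2=\frac{(M-a)^2}{\kappa^*}>(M-a)^2,
\]
and Proposition~\ref{prop:squares} gives $(M-a)^2<a$. The latter inequality also holds if $M=a$, so~\eqref{eq:upper} follows. In both cases Proposition~\ref{prop:squares} shows that
\[
S(K)\le a-(M-a)^2\quad\text{for all $K\in X(H)\setminus Y$}.
\]
Averaging $(1-f)S$ over $X(H)$ therefore gives
\begin{equation}\label{eq:compare}
\frac{[k]}{[n-1]}\sum_{P\subseteq H}\kappa\,w(P)^2\big(1-\alpha(P,H)\big)\le\big(1-\alpha(H)\big)\big(a-(M-a)^2\big).
\end{equation}
By~\eqref{eq:flag} and the maximality of $M$, we have $1-\alpha(P,H)\ge1+a-2M$ for all $P\subseteq H$. Using~\eqref{eq:local} and $\eta^*=(1-\kappa)[n-1]/[k]$, we find that the left-hand side of~\eqref{eq:compare} is at least
\[
\frac{M(1-M)(1+a-2M)}{\eta^*}.
\]
On the right-hand side of~\eqref{eq:compare}, the second factor is positive and the first factor satisfies
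\[
1-\alpha(H)=\frac{\eta^*-M}{\eta^*}\le\frac{1-M}{\eta^*}.
\]
Cancelling the positive number $(1-M)/\eta^*$, we arrive at
\[
M(1+a-2M)\le a-(M-a)^2,
\]
which rearranges to~\eqref{eq:quadratic}.
\end{proof}

It may help to spell out the first two bounds for line classes. For $(n,k)=(4,2)$, we have $a=x/(q+1)^2$, and the height of a point or a plane of $\PG(3,q)$ is the number of lines of $Y$ incident with it, divided by $(q+1)^2$. Thus~\eqref{eq:lower} says that every nonempty class has more than $(q+1)^2/2$ lines through some point or in some plane. By~\eqref{eq:upper}, this number is less than $x+(q+1)\sqrt x$ unless the class contains a star or a dual star. These two bounds alone force $x$ to have order $q^2$, and~\eqref{eq:quadratic} improves the constant.

\section{Nonexistence of Cameron--Liebler sets}\label{sec:nonexistence}

We now deduce Theorems~\ref{thm:lines} and~\ref{thm:general} from the following classification.

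\begin{proposition}\label{prop:classification}
Let $Y$ be a Cameron--Liebler set with reduced density $a\le3-2\sqrt2$. Then $Y$ is empty, a star, a dual star, or the disjoint union of a star and a dual star.
\end{proposition}

\begin{proof}
We first show that $Y$ contains a star or a dual star if it is nonempty. Suppose otherwise and put
\[
\varphi(z)=z^2-(1-a)z+a(1-a).
\]
By Theorem~\ref{thm:heights} there is a number $M$ such that $\frac12<M<a+\sqrt a$ and $\varphi(M)\ge0$. We evaluate $\varphi$ at the ends of this interval. We have
\[
\varphi(\tfrac12)=-a^2+\tfrac32a-\tfrac14<0,
\]
since this expression is negative for $a<(3-\sqrt5)/4=0.190\ldots$. Writing $u=\sqrt a$, so that $0<u\le\sqrt2-1$, we also have
\[
\varphi(a+\sqrt a)=u^4+3u^3+u^2-u=u(u+1)(u^2+2u-1)\le0.
\]
Since $\varphi$ is convex, it follows that $\varphi(M)<0$, a contradiction.

Stars are Cameron--Liebler sets by definition. Since duality preserves Cameron--Liebler sets by Lemma~\ref{lem:weights}, so are dual stars. Removing a star or a dual star contained in $Y$ therefore leaves a Cameron--Liebler set of smaller reduced density. By induction on $|Y|$, the set $Y$ is a disjoint union of stars and dual stars. Any two stars meet because $k\ge2$, and any two dual stars meet because $k\le n-2$. Hence the union involves at most one of each kind.
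\end{proof}

The constant function $1$ is $1/[k]$ times the sum of the characteristic functions of all stars. Hence the complement of a nontrivial Cameron--Liebler set is also a nontrivial Cameron--Liebler set. Applying Proposition~\ref{prop:classification} to both sets shows that every nontrivial Cameron--Liebler set of density $\alpha$ satisfies
\begin{equation}\label{eq:final}
\lambda\min\{\alpha,\,1-\alpha\}>3-2\sqrt2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
For $(n,k)=(4,2)$, we have
\[
\lambda=\frac{q^2+1}{(q+1)^2}\quad\text{and}\quad\alpha=\frac{x}{q^2+1}.
\]
Substituting these values into~\eqref{eq:final} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:constants} we have $\lambda<1$. Hence~\eqref{eq:final} shows that both $\alpha$ and $1-\alpha$ exceed $3-2\sqrt2$.
\end{proof}

In terms of the parameter, Theorem~\ref{thm:general} implies that every nontrivial Cameron--Liebler set satisfies $x>(3-2\sqrt2)\,q^{n-k}$, while $X$ itself has parameter $[n]/[k]<2q^{n-k}$. We do not know the best possible constant in Theorem~\ref{thm:lines}. The classes in~\cite{FMRXZ21} have reduced density exactly $1/3$, and the class with parameter $10$ in $\PG(3,5)$ constructed in~\cite{GMe14} has reduced density $5/18$.

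\appendix
\section{Identities for the constants}

It remains to prove Lemma~\ref{lem:constants}. We use the identities $[j]=1+q[j-1]$ and $[i]-[j]=q^j[i-j]$ for $i\ge j$.

\begin{proof}[Proof of Lemma~\ref{lem:constants}]
Since $k-1$ and $m-1$ lie between $1$ and $n-3$, the numbers $\kappa$ and $\kappa^*$ lie strictly between $0$ and $1$. For $j\ge2$, put
\[
\rho_j=\frac{[j]}{[j-1]}=q+\frac1{[j-1]},
\]
which is strictly decreasing in $j$. Then
\[
\eta=\frac{\rho_{n-1}}{\rho_m},\qquad\eta^*=\frac{\rho_{n-1}}{\rho_k},\qquad\lambda=\frac{\rho_{n-1}}{\rho_k}\cdot\frac{\rho_n}{\rho_m}.
\]
Since $k,m\le n-2$, these three numbers also lie strictly between $0$ and $1$. Next we have
\[
\kappa^*=\frac{[n-2]-[m-1]}{[n-2]}=\frac{q^{m-1}[k-1]}{[n-2]}=q^{m-1}(1-\kappa).
\]
Finally,
\[
[m][n-2]-[m-1][n-1]=(1+q[m-1])[n-2]-[m-1](1+q[n-2])=[n-2]-[m-1],
\]
and dividing by $[n-2]$ gives $[m](1-\eta)=\kappa^*$.
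\end{proof}

\end{document}
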